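\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\step}[1]{\smallskip\noindent\textit{\underline{Step #1:}}}

\begin{document}

\title{Multiple points of fold maps on hyperbolic manifolds}
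\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every fold map from a closed oriented hyperbolic manifold of even dimension $n$ to $\R^m$, with $m\le n-3$ odd, has at least a constant times the volume many points where $m$ sheets of the fold image cross. For fold maps of such manifolds, this extends an inequality of Gromov from codimension one to every odd codimension. It shows that the number of these points can be forced to be arbitrarily large on stably parallelizable manifolds, in contrast with maps to the plane. The proof expresses a twisted $L^2$--signature as a sum of uniformly bounded contributions of the multiple points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{fold map} is a smooth map $F\colon X\to Y$ from a closed $n$--manifold to an $m$--manifold which, near each singular point, is a trivial $(m-1)$--parameter family of Morse functions. Its singular values form an immersed hypersurface. We always assume that this hypersurface has normal crossings, as it does after a small perturbation, and we write $N_m(F)$ for the number of points where $m$ of its sheets meet. For $m=1$ this is the number of critical points of a Morse function.

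In \cite{G2}, Gromov raised the problem of bounding the number of such points from below in terms of $X$. The problem is of particular interest for stably parallelizable manifolds, which admit fold maps to every $\R^m$ with $m\le n$ \cite{El}, and on which stable characteristic classes give no information. For hyperbolic $X$ and $m=n-1$, Gromov proved a lower bound linear in the volume; the case $n=3$ is also due to Costantino and Thurston \cite{CT}. Higher codimensions can behave very differently. Baykur and Saeki \cite{BS} for $n=4$, and Saeki \cite{Sa} for all even $n$, constructed generic maps to $S^2$ and to $\R^2$ with embedded singular image. In particular, every closed connected manifold of even dimension and even Euler characteristic has a fold map to the plane with $N_2=0$.

We show that the volume bound returns as soon as the target has odd dimension.

\begin{thm}\label{main}
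For every even $n\ge4$ there is $c_n>0$ with the following property. Let $X$ be a closed oriented $n$--manifold with a map of degree $d$ to a closed connected oriented hyperbolic $n$--manifold $M$. Let $m\le n-3$ be odd, and let $Y$ be a stably parallelizable $m$--manifold without boundary, such as $\R^m$. Then every fold map $F\colon X\to Y$ satisfies
\[N_m(F)\ \ge\ c_n\,|d|\,\vol(M).\]
\end{thm}

Theorem~\ref{main} will follow from an exact formula, Theorem~\ref{formula}. The formula shows that it suffices to count the points at which all $m$ folds have middle index and lie in one component of the fiber.

Closed hyperbolic manifolds have stably parallelizable finite covers \cite{Su}, of arbitrarily large degree. We therefore obtain an answer to Gromov's problem for fold maps in these dimensions.

\begin{cor}\label{cor}
For all even $n$, all odd $m\le n-3$ and all $N$, there is a closed stably parallelizable $n$--manifold each of whose fold maps to $\R^m$ has $N_m\ge N$.
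\end{cor}

To our knowledge, no such examples were known for any pair with $1<m<n-1$. Recent estimates \cite{DK,Iw} concern maps from surfaces and $3$--manifolds to the plane. The linear order in Theorem~\ref{main} is optimal (Remark~\ref{sharp}). We do not treat maps with singularities other than folds, odd $n$, or even $m\ge4$.

In codimension one the regular fibers are unions of circles, so their fundamental groups are amenable. In higher codimension there is no such control, and we use instead that the fibers are odd-dimensional. The proof has three parts:
\begin{itemize}
\item a twisted signature of $X$, proportional to $d\vol(M)$, depends only on linear algebra data of bounded size carried by the folds (Sections~\ref{s:diagrams} and~\ref{s:fold});
\item on such data it is computed by a bounded cocycle (Section~\ref{s:cocycle});
\item this cocycle can be pushed off all strata of positive dimension (Section~\ref{s:local}).
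\end{itemize}

Several of the ingredients are borrowed. Signatures with indefinite flat coefficients are due to Lusztig \cite{Lus}, and Gromov \cite{G1} used them to bound numbers of critical points, which is the case $m=1$; see also \cite{MTW}. Saeki and Yamamoto \cite{SY} expressed the signature of a $4$--manifold as a count of singular fibers over triple points. Our linear algebra generalizes Wall's non-additivity form \cite{Wa}, in the sheaf-theoretic spirit of \cite{CS,Th}. Boundedness comes from a variant of Gaifullin's realization of cycles \cite{Ga}. Averaging along strata with amenable groups is Gromov's technique \cite{G2}. The remaining strata are handled by a reflection, with the help of theorems from \cite{BJ} and \cite{FLM}.

\section{Preliminaries}

Throughout, $n$ and $m$ are as in Theorem~\ref{main}, and $n-m=2j+1$, so that $j\ge1$. Manifolds are oriented. The letter $C$ denotes constants depending only on $n$.

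\subsection{Fold maps}\label{ss:fold}

Let $S$ be the singular set of a fold map $F$. By the parametrized Morse lemma, a tubular neighborhood of $S$ has local fiber coordinates $(u,v)\in\R^{a+1}\times\R^{b+1}$, with $a,b\ge-1$ and $a+b=2j$, in which
\[F(z,u,v)=(z,s),\qquad s=|u|^2-|v|^2 .\]
Here $(z,s)$ are coordinates on the normal bundle of the immersion $S\to Y$. Transition maps are orthogonal in $u$ and in $v$. If $a=b=j$ they may also exchange $u$ and $v$, changing the sign of $s$. Folds with $a=b=j$ are said to have \emph{middle index}.

\subsection{Hermitian forms over von Neumann algebras}

A von Neumann algebra is \emph{tracial} if it is equipped with a faithful normal tracial state, and inclusions are required to preserve the trace. Let $R$ be the algebra of operators affiliated with such an algebra. Finitely generated projective right $R$--modules form an abelian category with duality, in which all short exact sequences split. They have a faithful additive real dimension, with $\dim R=1$ \cite[Chapter~8]{Lu}. All stalks and cohomology groups with such coefficients below belong to this category.

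A hermitian form is given by a self-adjoint matrix $A$, and its signature is $\operatorname{tr}\operatorname{sgn}(A)$; see \cite{LS}. Skew-hermitian forms are first multiplied by $\sqrt{-1}$. As over $\C$, the signature of a possibly degenerate form on a module $P$ is additive, is at most $\dim P$ in absolute value, is unchanged by pulling back along a surjection, and satisfies
\begin{equation}\label{reduction}
\sign(U^\perp)=\sign(P)\qquad\text{whenever } U\subset U^\perp\subset P .
\end{equation}

\subsection{Binate groups}

A group is \emph{binate} if every finitely generated subgroup $\Delta$ admits a homomorphism $\psi$ to the group, and an element $t$ of the group, such that $g=\psi(g)^{-1}t\psi(g)t^{-1}$ for all $g\in\Delta$. Binate groups have vanishing real bounded cohomology in all positive degrees \cite{FLM}. The vanishing is uniform: every bounded $l$--cocycle $c$ on such a group has a primitive of norm at most $\kappa_l\|c\|$, where $\kappa_l$ depends only on $l$. Indeed, the direct sum of any sequence of binate groups is binate and retracts onto each summand, and one applies the open mapping theorem to this sum.

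The following is a von Neumann algebra version of Berrick's binate tower \cite{Be}.

\begin{lem}\label{binate}
Every tracial von Neumann algebra $\cN_0$ lies in an increasing union $\cN$ of tracial von Neumann algebras such that, for every $k$ and every finite set $\Sigma$ of self-adjoint elements of $M_k(\cN)$, the unitaries of $M_k(\cN)$ commuting with $\Sigma$ form a binate group.
\end{lem}

\begin{proof}
Let $\Sigma\subset M_k(\cN_0)$ generate the von Neumann algebra $\mathcal B$. Let $\Delta$ be a finitely generated group of unitaries commuting with $\mathcal B$, with regular representation $\lambda$ and group von Neumann algebra $\cN(\Delta)$. The formulas
\[b\otimes\lambda_g\mapsto b\otimes\lambda_g,\qquad b\otimes\lambda_g\mapsto bg\otimes\lambda_g\]
define two trace-preserving embeddings of $\mathcal B\mathbin{\bar\otimes}\cN(\Delta)$ in $M_k(\cN_0)\mathbin{\bar\otimes}\cN(\Delta)$. In the corresponding HNN extension, which is tracial \cite{Ue}, a unitary $t$ conjugates the first to the second. This extension contains $M_k(\C)$, so it has the form $M_k(\cN')$ with $\cN'\supset\cN_0$. Both $t$ and $\psi(g)=1\otimes\lambda_g$ commute with $\Sigma$, and they satisfy the required relation. Treat all triples $(k,\Sigma,\Delta)$ by transfinite induction to obtain $\cN_1$, repeat, and put $\cN=\bigcup_i\cN_i$.
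\end{proof}

\subsection{Spinors and the twisted signature}

Let $V$ be the complex spinor module of $\R^n$, with its hermitian inner product, hermitian Clifford generators $\gamma_1,\dots,\gamma_n$, and chirality involution $J$. The operators $\gamma_i\gamma_{i'}$ $(i\ne i')$ and $\gamma_i$ span $\mathfrak{so}(n,1)$. They generate a group $\Spin_0(n,1)\subset GL(V)$, which preserves the indefinite form $u^*Jv$. The stabilizer $\Spin(n)$ of the base point $o\in\mathbb H^n$ is unitary. The unitary $r=J\gamma_1$ normalizes $\Spin_0(n,1)$, and together they generate a double cover of the isometry group of $\mathbb H^n$. In this cover $r$ lifts the reflection in a hyperplane through $o$, and
\[r^2=-1,\qquad r^*Jr=-J.\]

Write $M=\mathbb H^n/\Gamma$. Let $\tilde\Gamma\subset\Spin_0(n,1)$ be the preimage of $\Gamma$, let $\zeta\in\tilde\Gamma$ be the nontrivial central element, and put $p_\pm=(1\pm\zeta)/2\in\C\tilde\Gamma$. There are countably many isomorphism types of pairs $(\tilde\Gamma,\zeta)$. Let $\cN_0$ be the tensor product of all the algebras $p_-\cN(\tilde\Gamma)$, with normalized traces. Let $\cN$ be given by Lemma~\ref{binate}, and let $R$ be the algebra affiliated with its weak closure. Put
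\[E=V\otimes R,\qquad G=\{g\in\End(V)\otimes\cN : g^*Jg=J\}.\]
The group $G$ preserves the form $u^*Jv$ on $E$. Neither $E$ nor $G$ depends on $M$. We embed $\Gamma$ in $G$ by $\gamma\mapsto\tilde\gamma\otimes p_-\tilde\gamma$, where $\tilde\gamma$ is either lift. Thus $E$ is a hermitian local system on $M$, and by pullback on $X$. Let $\sign(X;E)$ be the signature of the cup product on $H^{n/2}(X;E)$.

\begin{prop}\label{lusztig}
We have $\sign(X;E)=\pm2^{n/2}d\,\chi(M)$.
\end{prop}

\begin{proof}
Choose a decreasing sequence of finite index normal subgroups $\Gamma_i\subset\tilde\Gamma$, with trivial intersection and $\zeta\notin\Gamma_i$. Put $V_i=p_-\C[\tilde\Gamma/\Gamma_i]$. Split the flat hermitian bundle $V\otimes V_i$ on $M$ into positive and negative subbundles $\xi^\pm$. Lusztig's formula \cite{Lus} states that
\[\sign(X;V\otimes V_i)=\pm2^{n/2}\langle \hat L(X)\operatorname{ch}(\xi^+-\xi^-),[X]\rangle,\]
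where $\hat L(X)$ is a characteristic class with constant term $1$. On $\mathbb H^n/\Gamma_i$, the bundles $\xi^\pm$ are sums of $\dim V_i$ copies of the half-spinor bundles. Hence $\operatorname{ch}(\xi^+-\xi^-)=\pm\dim V_i\cdot e(TM)$, and the signature is $\pm2^{n/2}d\chi(M)\dim V_i$.

Triangulate $X$. Let $B$ be the symmetrized cup product on middle-dimensional cochains, made hermitian, and let $D$ be the coboundary. By \eqref{reduction}, each of these signatures is that of the same self-adjoint matrix $\left(\begin{smallmatrix}B&D^*\\ D&0\end{smallmatrix}\right)$ over $p_-\C\tilde\Gamma$, evaluated in $V_i$ or in $R$. The normalized spectral measures for $V_i$ converge weakly to the one for $R$. Their masses at $0$ converge as well, by the L\"uck approximation theorem over $\C$ \cite{Ja}. So the normalized signatures converge.
\end{proof}

\section{Lagrangian diagrams and their signatures}\label{s:diagrams}

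\subsection{A category of Lagrangians}

Give $\Z^2$, with basis $e_\pm$, the $(-1)^j$--symmetric form with $e_\pm\cdot e_\pm=0$ and $e_+\cdot e_-=1$. Let $W$ be the finite group of isometries that permute the two axes. Put $\varepsilon(w)=-1$ if $w$ exchanges them, and $\varepsilon(w)=1$ otherwise. The module $H=\Z^2\otimes E$ has a nondegenerate $(-1)^j$--hermitian form $\omega$, complementary Lagrangians $L^\pm=e_\pm\otimes E$, and an isometric action of $W\times G$.

Let $I$ be a finite set, whose elements we call \emph{sheets}. Let $\Lambda=\Lambda^\perp\subset H^I$ be a Lagrangian whose orthogonal projection, for the definite inner product, has entries in $\cN$. There is a unique finest partition of $I$ along which $\Lambda$ splits as a direct sum. We call its parts \emph{blocks}, and we call $(I,\Lambda)$ \emph{connected} if it has exactly one block. To \emph{drop the sheet $i$ on the side $\pm$} is to replace $\Lambda$ by the projection of $\Lambda\cap(L^\pm\oplus H^{I\setminus i})$ to $H^{I\setminus i}$. The result is again such a Lagrangian, and these operations commute.

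Let $\cC$ be the following category. Its objects are the pairs $x=(I,\Lambda)$ whose blocks have at most $m$ sheets. A morphism $(I,\Lambda)\to(I',\Lambda')$ consists of a bijection from a subset of $I$ to $I'$, an element of $W\times G$ for each sheet in this subset, and a side for each remaining sheet. Dropping the remaining sheets and applying the group elements must carry $\Lambda$ to $\Lambda'$. In compositions, sides are transported by $\varepsilon$. Direct sum makes $\cC$ symmetric monoidal. Applying $r$ to every sheet, and conjugating $G$ by $r$, defines an involution $\iota$ of $\cC$.

\subsection{Diagrams}

A \emph{chart} on a compact manifold $Y$ consists of an open set $U$, an object $x=(I,\Lambda)$ and a $C^2$ map $s\colon U\to\R^I$. For $y\in U$, let $x_y$ be obtained from $x$ by dropping each sheet with $s_i(y)\ne0$ on the side given by the sign of $s_i(y)$.

A \emph{diagram} $D$ on $Y$ is a cover by charts together with, at each point $y$ of an overlap, an isomorphism between the two objects $x_y$. It must identify the germs at $y$ of the functions $s_i$ of their sheets, up to the signs $\varepsilon(w)$. These isomorphisms must satisfy the cocycle condition, and the one at $y$ must induce those at nearby points.

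A diagram is \emph{transverse} if at every $y$ the differentials $ds_i$ of the sheets of $x_y$ are independent. The zero sets then form an immersed hypersurface with normal crossings. Any diagram can be made transverse by perturbing the $s_i$, relative to a closed set where it already is. On a manifold with boundary we take diagrams to be products on a collar.

Let $D$ be transverse and let $\delta>0$ be small. The sets $|s_i|\le\delta$ form an immersed interval bundle, the \emph{slab}, and its \emph{walls} $|s_i|=\delta$ have normal crossings. Let $\Lambda(y)$ be obtained by dropping only the sheets with $|s_i(y)|>\delta$. Define constructible sheaves $\cL\subset\cH$ by
\[\cH_y=\bigoplus_{|s_i(y)|<\delta}H\ \oplus\bigoplus_{s_i(y)=\pm\delta}L^\pm,\qquad \cL_y=\Lambda(y)\cap\cH_y .\]
The map to a nearby stalk forgets the coordinates with $|s_i|>\delta$. The form $\omega$ pairs $\cH$ with itself into the constant sheaf $R$, and it vanishes on $\cL$. Since $H=L^+\oplus L^-$, the sheaf $\cH$ is the direct image of a sheaf on the slab which is acyclic on each interval. Thus
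\begin{equation}\label{acyclic}
H^*(Y;\cH)=0 .
\end{equation}

\subsection{Duality and the signature of a diagram}

For a constructible sheaf $\mathcal A$, write $\mathcal A^\vee=R\mathcal Hom(\mathcal A,R)$. By Verdier duality, $H^p(Y;\mathcal A^\vee)$ is dual to $H^{\dim Y-p}(Y,\partial Y;\mathcal A)$.

Suppose that $\mathcal A$ is constructible with respect to the walls. Call it \emph{inward} if its stalk maps are isomorphisms whenever one moves from a wall into the corresponding part of the slab, and \emph{outward} if this holds whenever one moves out.

\begin{lem}\label{orthant}
The dual of an outward sheaf is an inward sheaf, and conversely. Hence a pairing between an inward and an outward sheaf which is perfect off the walls identifies each with the dual of the other.
\end{lem}

\begin{proof}
Choose local coordinates in which the walls are $t_i=0$ and the slab lies in $t_i\le0$. An outward sheaf has a finite filtration whose quotients are constant sheaves on products of intervals $(-\infty,0)$, $[0,\infty)$ and $\R$, extended by zero. Their duals are constant sheaves on the corresponding products of $(-\infty,0]$, $(0,\infty)$ and $\R$, and these are inward. The converse is the same. A map of inward sheaves which is an isomorphism off the walls is an isomorphism, and likewise for outward sheaves.
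\end{proof}

\begin{lem}\label{lagrangian}
The form $\omega$ induces an isomorphism $\cH/\cL\cong\cL^\vee$.
\end{lem}

\begin{proof}
Fix $y$ and put $\Lambda=\Lambda(y)$. For each sheet with $s_i(y)=\pm\delta$, let $L_i=L^\pm$, and let $L$ be the sum of these $L_i$. Then $\cH_y=L^\perp$. Near $y$, define a subsheaf $\mathcal A$ of the constant sheaf $\Lambda$ by requiring the $i$th coordinate to lie in $L_i$ wherever $|s_i|\ge\delta$. It is outward and surjects onto $\cL$. The kernel $\mathcal B$ consists of the vectors of $\Lambda\cap L$ supported on the sheets with $|s_i|>\delta$, so it is inward.

By Lemma~\ref{orthant}, we can compute $\mathcal A^\vee_y$ in the region inside all the walls through $y$, and $\mathcal B^\vee_y$ in the region outside all of them. Thus $\cL^\vee_y$ is the two-term complex given by restriction, $\Lambda^*\to(\Lambda\cap L)^*$. This map is onto. Since $(\Lambda\cap L)^\perp=\Lambda+L^\perp$, the form $\omega$ identifies its kernel with $L^\perp/(\Lambda\cap L^\perp)=(\cH/\cL)_y$.
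\end{proof}

Now let $Y$ be closed of dimension $m=2\ell-1$. By \eqref{acyclic}, the connecting map $\partial\colon H^{\ell-1}(Y;\cH/\cL)\to H^\ell(Y;\cL)$ is an isomorphism. On $H^\ell(Y;\cL)$ put
\[B_D(u,v)=\langle\partial^{-1}u\cup v,[Y]\rangle .\]
By the Leibniz rule this form is hermitian or skew-hermitian, depending only on $m$ and $j$. Let $\sigma(D)$ be its signature.

\begin{prop}\label{cobordism}
The number $\sigma(D)$ is a cobordism invariant of diagrams. It satisfies $\sigma(D\oplus D')=\sigma(D)+\sigma(D')$ and $\sigma(\iota D)=-\sigma(D)$.
\end{prop}

\begin{proof}
Suppose that $D$ extends over $Z$, where $\partial Z=Y$. Make the extension transverse, and let $U$ be the image of $H^\ell(Z;\cL)\cong H^{\ell-1}(Z;\cH/\cL)$ in $H^\ell(Y;\cL)$. By Lemma~\ref{lagrangian}, $H^{\ell-1}(Z;\cH/\cL)$ is dual to $H^{\ell+1}(Z,Y;\cL)$. So $U^\perp$ is the kernel of $H^\ell(Y;\cL)\to H^{\ell+1}(Z,Y;\cL)$, which is $U$. Hence $\sigma(D)=0$.

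In particular, $\sigma$ is well defined for non-transverse diagrams. Additivity follows by making $D\oplus D'$ transverse. The last formula holds because $r$ reverses the sign of $\omega$.
\end{proof}

\subsection{The signature class}\label{ss:class}

Let $f$ be a functor from a finite poset $\mathcal P$ to $\cC$. Let $(\psi_a)_{a\in\mathcal P}$ be a $C^2$ partition of unity on $Y$ whose supports meet only for comparable indices. These data define a map $Y\to|\mathcal P|\to B\cC$.

They also define a diagram. Choose a real number for every sheet of every $f(a)$. Given $y$, let $a_0$ be the least index whose support contains $y$. Near $y$ use the object $f(a_0)$ and the functions
\begin{equation}\label{position}
s_i=\sum_{a\ge a_0}v_{a,i}\,\psi_a .
\end{equation}
Here $v_{a,i}=\pm1$ if $f(a_0)\to f(a)$ drops $i$ on the side $\pm$. Otherwise $v_{a,i}$ is the number chosen for the image of $i$, multiplied by the relevant sign $\varepsilon(w)$. If $s_i(y)=0$, then $i$ survives to the least $a$ with $\psi_a(y)>0$. The values of the functions vanishing at $y$ can therefore be varied independently, and generic numbers give a transverse diagram. Its cobordism class does not depend on the numbers.

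By simplicial approximation, all maps from closed manifolds to $B\cC$, and all bordisms between such maps, arise from these data up to homotopy. So $\sigma$ is a homomorphism on the bordism group of $B\cC$. Rational framed bordism is rational homology. Hence there is a class $\sigma\in H^m(B\cC;\R)$ which computes the signature whenever $Y$ is stably parallelizable. By Proposition~\ref{cobordism}, we have $\iota^*\sigma=-\sigma$, and $\sigma$ is \emph{primitive}: its pullback under direct sum is $\sigma\times1+1\times\sigma$.

Conversely, let $D$ be a transverse diagram on a closed stably parallelizable $m$--manifold $Y$. Choose a fine triangulation in which the zero sets are subcomplexes. The objects $x_y$ at the barycenters form a functor on the poset of simplices. The barycentric subdivision then gives a cycle $z_D$ in the nerve of $\cC$. Take $\psi_a$ subordinate to the open stars in the barycentric subdivision. The functions \eqref{position} have the same signs as those of $D$ on dropped sheets, so linear interpolation is a cobordism of diagrams. Therefore
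\begin{equation}\label{evaluate}
\sigma(D)=\langle\sigma,z_D\rangle .
\end{equation}

\section{The diagram of a fold map}\label{s:fold}

Let $F\colon X\to Y$ be as in Theorem~\ref{main}. We may assume that $Y$ is closed, by replacing it with the double of a compact neighborhood of $F(X)$. The double is still stably parallelizable.

For $y\in Y$, remove standard neighborhoods of the singular points from $F^{-1}(y)$. This leaves a compact $(2j+1)$--manifold $F_y^\circ$, bounded by products $S^a\times S^b$. Since $j\ge1$, only those with $a=b=j$ have cohomology in degree $j$. So $H^j(\partial F^\circ_y;E)\cong H^I$, where $I$ is the set of singular points of middle index over $y$. We choose the identification so that $L^\pm$ comes from the solid piece $S^j\times D^{j+1}$ or $D^{j+1}\times S^j$ which appears for $\pm s>0$. It is well defined up to $(W\times\Gamma)^I$.

The image $\Lambda_y$ of $H^j(F_y^\circ;E)$ in $H^I$ is Lagrangian, by Poincar\'e--Lefschetz duality. By the Mayer--Vietoris sequence, filling in a solid piece at a point of middle index drops the corresponding sheet, and filling one in at any other singular point leaves $\Lambda_y$ unchanged. So the objects $(I,\Lambda_y)$ and the functions $s$ of Section~\ref{ss:fold} define a transverse diagram $D_F$.

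\begin{thm}\label{geometric}
We have $\sign(X;E)=\pm\sigma(D_F)$.
\end{thm}

\begin{proof}
Put $k=n/2$. Let $T=\{|s|\le\delta,\ |u||v|\le\delta\}$, which is a disk bundle over the whole singular set $S$, and let $X^\circ$ be the closure of $X\setminus T$. In this proof the slab and its walls include the folds of all indices. Over $|s|<\delta$ the fiber of $\partial T$ is $S^a\times S^b$, and over the two walls it is $S^a\times D^{b+1}$ and $D^{a+1}\times S^b$.

For a subspace or pair $A$, write $\cF^i(A)$ for the $i$th Leray sheaf of $F|_A$ with coefficients in $E$. Passing inward through a wall removes a solid piece from the fiber of $X^\circ$. Hence $\cF^i(X^\circ)$ is outward, and $\cF^i(X^\circ,\partial T)$ is inward by excision. Moreover, $\cF^j(\partial T)=\cH$, and the image of $\cF^j(X^\circ)$ in it is $\cL$.

Triangulate $Y$ so that all these sheaves are constructible. Let $C(A)$ be the total complex of \v Cech cochains, for the cover by open stars of vertices, with values in the singular cochains of the preimages in $A$. For $X$ itself use $C(X)=C(T)\times_{C(\partial T)}C(X^\circ)$. These complexes compute $H^*(A;E)$, and their \v Cech degrees are at most $m$. We symmetrize the cup product so that it is graded hermitian on cochains. We write $\int$ for evaluation on fundamental chains, chosen so that $\int_X=\int_T+\int_{X^\circ}$ and Stokes' formula holds.

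Let $C_{\le i}(A)$ be the subcomplex with arbitrary components in singular degrees below $i$, singular cocycles in degree $i$, and nothing above. The quotient $C_{\le i}(A)/C_{\le i-1}(A)$ computes $H^{*-i}(Y;\cF^i(A))$. Since $m+2j=n-1$,
\begin{equation}\label{vanish}
\text{a product of two elements of $C_{\le j}(A)$ is zero in total degree $n$.}
\end{equation}

Taking the class of the component of singular degree $j$ defines a surjective chain map $\pi$ from $C_{\le j}(\partial T)$ to the \v Cech complex of $\cH$, shifted by $j$. For $\mathcal A=0,\cL,\cH$, put
\[P_{\mathcal A}=\{u\in C(T): u|_{\partial T}\in C_{\le j}(\partial T)\text{ and $\pi u$ takes values in }\mathcal A\}.\]
Let $\beta(u,v)=\int_Tu\cup v$. For $w,v\in P_{\cH}$ whose degrees add up to $n-1$, Stokes' formula gives
\begin{equation}\label{stokes}
\beta(dw,v)\pm\beta(w,dv)=\pm\langle\pi w\cup\pi v,[Y]\rangle .
\end{equation}
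So $\beta$ defines forms on $H^k(P_\cL)$ and $H^k(P_0)$.

\step1 We show that $\sign(X;E)=\sign H^k(P_\cL)$. Let $P\subset C(X)$ be the preimage of $C_{\le j}(X^\circ)$. Restriction to $T$ maps $P$ onto $P_\cL$, with kernel $P'=C_{\le j}(X^\circ,\partial T)$. By \eqref{vanish}, it carries the form $\int_Xu\cup v$ to $\beta$.

The induced pairing of $P'$ with $C(X)/P=C(X^\circ)/C_{\le j}(X^\circ)$ is perfect on cohomology. To see this, pair $C_{\le i}(X^\circ,\partial T)$ with $C(X^\circ)/C_{\le2j-i}(X^\circ)$ and use induction on $i$. For $i=-1$ both are acyclic. The successive quotients give the pairing of the cohomology of $\cF^i(X^\circ,\partial T)$ with that of $\cF^{2j+1-i}(X^\circ)$. These sheaves are dual, by Lemma~\ref{orthant} and duality in the fibers, so the five lemma applies.

It follows that the image of $H^k(P)$ in $H^k(X;E)$ is the annihilator of the image of $H^k(P')$, and contains it. Next let $U$ be the image of the composite $H^{k-1}(C(X)/P)\to H^k(P)\to H^k(P_\cL)$. The identity $\int_Xdw\cup v=\pm\int_Xw\cup dv$ shows that $U^\perp$ is the kernel of $H^k(P_\cL)\to H^{k+1}(P')$. This kernel is the image of $H^k(P)$, and it contains $U$. By \eqref{reduction}, both signatures equal that of $H^k(P)$.

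\step2 We show that $\sign H^k(P_\cL)=\sign H^k(P_0)\pm\sigma(D_F)$. By \eqref{acyclic}, the inclusion $P_0\subset P_\cH$ is a quasi-isomorphism. Hence
\[H^k(P_\cL)=H^k(P_0)\oplus U',\]
where $U'$ is the kernel of the map to $H^k(P_\cH)$, and $\pi$ maps $U'$ isomorphically onto $H^\ell(Y;\cL)$. A class in $U'$ is represented by $u=dw$ with $w\in P_\cH$. For every cocycle $v\in P_\cL$, equation \eqref{stokes} gives $\beta(u,v)=\pm B_{D_F}(\pi u,\pi v)$. So the splitting is orthogonal, and $U'$ has signature $\pm\sigma(D_F)$.

\step3 We show that $\sign H^k(P_0)=0$. The Leray sheaves of $T$ and $\partial T$ are direct images of sheaves on the slab. Over one interval of the slab, $T$ is a disk and $\partial T$ is a sphere $S^{2j+1}$. The Leray spectral sequences over the interval have two columns, so they degenerate. Consequently $\cF^i(T)$ is acyclic for $i>0$, and $\cF^i(\partial T)$ is acyclic for $0<i<j$. For $i=0$ both have cohomology $H^*(S;E)$. Thus the maps
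\[C(T)\longleftarrow C_{\le j-1}(T)\longrightarrow C_{\le j-1}(\partial T)\longrightarrow P_0/C(T,\partial T)\]
are quasi-isomorphisms, and
\[H^k(P_0)=H^k(T,\partial T;E)\oplus H^k(C_{\le j-1}(T)).\]
The second summand is isotropic by \eqref{vanish}. It is paired perfectly with the first, by duality in $T$. So the signature is zero.
\end{proof}

\section{A bounded cocycle for the signature}\label{s:cocycle}

A $p$--simplex $x_0\to\dots\to x_p$ of the nerve of $\cC$ splits as a direct sum according to the blocks of $x_0$. We call it \emph{connected} if $x_0$ is. A real cochain is \emph{additive} if its value on a simplex is the sum of its values on these summands. Its \emph{norm} is the supremum of its absolute values on connected simplices. A face of a connected simplex has at most $m$ summands, so the coboundary is a bounded operator on additive cochains.

\subsection{Boundedness}

\begin{prop}\label{bounded}
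The class $\sigma$ is represented by a bounded additive cocycle.
\end{prop}

\begin{proof}
A \emph{relabeling} is an isomorphism whose components in $W\times G$ are trivial. Let $\cM_p$ be the set of $p$--simplices up to relabeling of their vertices. It is the free commutative monoid on the classes of connected simplices. Let $Q_p$ be its group completion, with the $\ell^1$--norm in this basis. Then $Q$ is a simplicial abelian group, which we also regard as a chain complex.

\step1 We show that $\sigma$ factors through the homology of the chain complex $Q\otimes\R$. Consider the bisimplicial set of strings of $l$ relabelings between $p$--simplices. For fixed $l$ it is the nerve of a category equivalent to $\cC$. For fixed $p$ it is the nerve of a groupoid with finite automorphism groups and with set of components $\cM_p$. Hence $H_*(B\cC;\R)=H_*(|\cM|;\R)$, compatibly with direct sums.

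By Quillen's group completion theorem \cite[Appendix~Q]{FM}, $H_*(|Q|;\R)$ is obtained from this ring by inverting $\pi_0$. Being primitive, $\sigma$ extends to a primitive class on $|Q|$. This space is a product of Eilenberg--Mac\,Lane spaces. A primitive class kills decomposables, so it factors through the linearization map to $\pi_m|Q|\otimes\R=H_m(Q\otimes\R)$.

By the Hahn--Banach theorem, it now suffices to prove that $|\sigma(z)|\le C\|z\|_1$ for every cycle $z\in Q_m$. The projection onto normalized chains is a universal integer combination of simplicial operators. At the cost of a factor $C$, we may thus assume that all faces of $z$ vanish. Write $z=t^+-t^-$, where $t^\pm$ are $m$--simplices with $\|z\|_1$ summands in total. Then $t^+$ and $t^-$ have the same proper faces, up to relabeling.

\step2 We realize $z$ by a manifold. The relabelings of the different faces need not be compatible, and we overcome this with Gaifullin's conjugation device \cite{Ga}. Let $\Omega$ be the set of nonempty proper subsets of $\{0,\dots,m\}$. It indexes the facets of the $m$--dimensional permutahedron $\Pi$, and two facets meet exactly when their indices are nested. Let
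\[Y_0=\big((\Z/2)^\Omega\times\Pi\big)/\!\sim\]
be the manifold obtained by reflecting $\Pi$ in its facets. Embed $\Pi$ in $[0,\infty)^\Omega$ by the affine functions defining its facets. Then $Y_0$ is the preimage of $\Pi$ under squaring of the coordinates. It is a transverse intersection of quadrics, so it is stably parallelizable.

For $\alpha\in\Omega$, let $P_\alpha$ be the nonempty finite set of relabelings from the face $t^+|_\alpha$ to the face $t^-|_\alpha$. We regard each as an involution exchanging the two faces. On $(\Z/2)^\Omega\times\prod_\gamma P_\gamma$, define an involution $\phi_\alpha$ which changes the $\alpha$th coordinate of the first factor, replaces $\lambda_\gamma$ by $\lambda_\alpha\lambda_\gamma\lambda_\alpha$ for $\gamma\subset\alpha$, and fixes the other $\lambda_\gamma$. If $\beta\subset\alpha$, then $\phi_\alpha$ and $\phi_\beta$ commute. Indeed, both composites conjugate $\lambda_\gamma$ by $\lambda_\alpha\lambda_\beta$ for $\gamma\subset\beta$, and by $\lambda_\alpha$ for the remaining $\gamma\subset\alpha$.

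Glue copies of $\Pi$, indexed by this set, by means of the $\phi_\alpha$. The result is a cover $Y_1\to Y_0$ of degree $e=\prod|P_\gamma|$. Call a copy even or odd according to the sum of its coordinates in $(\Z/2)^\Omega$. Even and odd copies have opposite orientations.

For a face of $\Pi$, let $\gamma$ be the smallest index of a facet containing it, with $\gamma=\{0,\dots,m\}$ for $\Pi$ itself. Sending the face to $\max\gamma$ preserves order. Compose this map with $t^+$ on even copies and with $t^-$ on odd ones. Across the facet $\alpha$, identify the resulting functors by $\lambda_\alpha$. For $\beta\subset\alpha$, the two ways around the corner give the same identification, since $(\lambda_\alpha\lambda_\beta\lambda_\alpha)\lambda_\alpha=\lambda_\alpha\lambda_\beta$. We obtain a functor $f$ from the poset of cells of $Y_1$ to $\cC$.

Exactly one barycentric $m$--simplex of $\Pi$ maps onto $\{0,\dots,m\}$. The contributions of the others cancel in $Q$ between even and odd copies. Hence $Y_1$, suitably oriented, represents $2^{|\Omega|-1}e\,z$.

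\step3 We estimate the signature. Fix a semialgebraic $C^2$ partition of unity on $Y_0$, subordinate to the open stars of the barycentric subdivision. Fix also a semialgebraic triangulation compatible with its supports. Lift both to $Y_1$, and form a transverse diagram $D$ from $f$ by \eqref{position}.

There are at most $Ce$ open simplices. On each of them, $\cL$ is a direct sum of at most $m\|z\|_1$ sheaves, one for each block of $f(a_0)$. Each summand has stalks of dimension at most $C$. It is constructible with respect to the signs of at most $2m$ functions $s_i\pm\delta$, taken from a fixed finite-dimensional space of semialgebraic functions. By Hardt's triviality theorem \cite[\S9.3]{BCR}, only finitely many topological types of such partitions occur. So each summand has compactly supported cohomology of dimension at most $C$, and
\[2^{|\Omega|-1}e\,|\sigma(z)|=|\sigma(D)|\le\dim H^\ell(Y_1;\cL)\le Ce\|z\|_1 .\qedhere\]
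\end{proof}

\subsection{Reflections}

An object is \emph{constant} if $\Lambda=\Lambda_0\otimes E$ for a subspace $\Lambda_0\subset(\C^2)^I$. A simplex $x_0\to\dots\to x_p$ is \emph{diagonal} if $x_0$ is constant and, for each $l$, all $G$--components of $x_0\to x_l$ equal a single element $g_l\otimes u_l$, with $g_l\in\Spin_0(n,1)$ and $u_l\in\cN$ unitary. Faces and summands of diagonal simplices are diagonal.

\begin{prop}\label{reflection}
The class $\sigma$ is represented by an additive cocycle $c$ of norm at most $C$ which vanishes on all diagonal simplices.
\end{prop}

\begin{proof}
Call an isomorphism in $\cC$ \emph{unitary} if its $G$--components are unitary. We first make the cocycle invariant under unitary isomorphisms of simplices.

Consider the unitary automorphisms of a connected simplex. They are determined at $x_0=(I,\Lambda)$. Those which fix the sheets and have trivial $W$--components form a subgroup of finite index. It consists of the tuples of unitaries $(u_i)_{i\in I}$ which commute with the projection onto $\Lambda$, and for which each $u_i$ commutes with $J$ and with $g^*g$ for every $i$th $G$--component $g$ of a morphism $x_0\to x_l$. This is the unitary commutant of a finite self-adjoint set in a matrix algebra over $\cN$. It is binate by Lemma~\ref{binate}. By averaging over cosets, the full automorphism groups have uniformly vanishing bounded cohomology.

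Now form the double complex of bounded functions on strings of $l$ unitary isomorphisms between connected $p$--simplices, using additivity to define the coboundary in the direction $p$. For fixed $l$, it is the bounded additive complex of a category equivalent to $\cC$. The equivalence respects blocks, so its prism operators are bounded. Hence the total cohomology is the bounded additive cohomology of $\cC$. For fixed $p$, the previous paragraph shows that the cohomology is concentrated in $l=0$, where it consists of the invariant cochains. So the cocycle of Proposition~\ref{bounded} is cohomologous to an invariant bounded additive cocycle $c'$.

Put $c=(c'-\iota^*c')/2$. It represents $\sigma$, it is invariant under unitary isomorphisms, and $\iota^*c=-c$. Its construction does not involve $M$, $X$ or $F$, so its norm is at most $C$.

Let $t$ be a diagonal $m$--simplex. After a unitary isomorphism we may assume that all $u_l=1$, and we have $g_0=1$. The $m+1\le n$ points $g_l^{-1}o$ lie in a hyperplane of $\mathbb H^n$. Let $r'$ be a lift of the reflection in this hyperplane. Each $g_lr'g_l^{-1}$ fixes $o$ and reverses orientation, so it equals $k_lr$ for some $k_l\in\Spin(n)$. Thus
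\[rg_lr^{-1}=k_l^{-1}g_lk_0 .\]
Both $r$ and $k_0$ preserve the constant object $x_0$. So the $k_l$ define a unitary isomorphism from $\iota t$ to $t$, and $c(t)=c(\iota t)=-c(t)$.
\end{proof}

\section{Localizing the signature at multiple points}\label{s:local}

\subsection{Automorphisms of definable Lagrangians}

Matrices $A$ and $B$ over $\C\Gamma$ define a subspace $\varphi(U)=A(\ker B)$ of a power of any $\C\Gamma$--module $U$. We call such subspaces \emph{definable}. Their sums, intersections and images under matrices are definable, by formulas independent of $U$.

Let $\cC_\Gamma\subset\cC$ be the subcategory of objects with definable $\Lambda=\varphi(E)$, and of morphisms with components in $W\times\Gamma$. It is closed under passing to blocks. Computing with cellular cochains shows that the Lagrangians of $D_F$ are definable. So $z_{D_F}$ lies in the nerve of $\cC_\Gamma$.

\begin{lem}\label{dichotomy}
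Let $x$ be a connected object of $\cC_\Gamma$. Either $\Aut(x)$ is amenable, or $x$ is isomorphic to a constant object. In an isomorphism of $\cC_\Gamma$ between connected constant objects, all $\Gamma$--components are equal.
\end{lem}

\begin{proof}
We first remove the indefinite twist. Boschheidgen and Jaikin-Zapirain \cite{BJ} proved that, for a sofic group and a finite-dimensional representation $\rho$, the substitution $g\mapsto\rho(g)g$ multiplies the von Neumann rank of every matrix over the complex group ring by $\dim\rho$. Apply this to the residually finite group $\tilde\Gamma$, to its representation $V$, and to matrices over $p_+\C\tilde\Gamma=\C\Gamma$. The substitution sends $p_+$ to $p_-$. So the rank of a matrix on $E$ is $\dim V$ times its rank on the algebra $\mathcal U$ affiliated with $\cN(\Gamma)$. Since $\dim A(\ker B)=\rk\binom AB-\rk B$, we get
\[\dim\varphi(E)=\dim V\cdot\dim\varphi(\mathcal U).\]
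Applying this to $\varphi$, $\varphi'$ and $\varphi+\varphi'$ shows that $\varphi(E)=\varphi'(E)$ if and only if $\varphi(\mathcal U)=\varphi'(\mathcal U)$. Blocks, isomorphisms and constancy can therefore be read off from $\varphi(\mathcal U)$.

Let $\pi$ be the orthogonal projection onto $\varphi(\mathcal U)$, with entries $\pi_{ii'}\in M_2(\cN(\Gamma))$. Since $x$ is connected, the graph with an edge $ii'$ whenever $\pi_{ii'}\ne0$ is connected. The group $\Delta=\Aut(x)\cap\Gamma^I$ has finite index in $\Aut(x)$, and it is defined by the equations $g_i\pi_{ii'}g_{i'}^{-1}=\pi_{ii'}$. The Fourier coefficients of $\pi_{ii'}$ are square summable. Hence each $\gamma$ in their support has a finite orbit under the action $\gamma\mapsto g_i\gamma g_{i'}^{-1}$ of $\Delta$.

Choose a spanning tree of the graph. After applying an element of $\Gamma^I$, we may assume that $1$ lies in the support of $\pi_{ii'}$ for every edge of the tree. A subgroup $\Delta'$ of finite index in $\Delta$ is then contained in the diagonal copy of $\Gamma$. Every $\gamma$ in the support of any $\pi_{ii'}$ commutes with a finite index subgroup of $\Delta'$. Centralizers of nontrivial elements of $\Gamma$ are cyclic. So if $\Delta$ is not amenable, all these $\gamma$ are trivial. Then $\pi$ is a complex matrix, and $x$ is constant.

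Finally, if an isomorphism carries one such complex matrix to another, then $g_ig_{i'}^{-1}=1$ along every edge of the graph.
\end{proof}

\subsection{Removing the strata of positive dimension}

\begin{prop}\label{localize}
On $\cC_\Gamma$, the class $\sigma$ is represented by an additive cocycle of norm at most $C$ which vanishes on every connected simplex whose first object has fewer than $m$ sheets.
\end{prop}

\begin{proof}
For $0\le k<m$ we construct an additive cocycle $c_k$ representing $\sigma$, of norm at most $C$. It will vanish on diagonal simplices, and on connected simplices whose first object has at most $k$ sheets. We take $c_0$ from Proposition~\ref{reflection}. Suppose that $c_{k-1}$ has been constructed.

Choose one object $x$ in each isomorphism class of connected objects with $k$ sheets, and take it constant if possible. Let $\cK$ be the nerve of the category of morphisms out of $x$, and let $\partial\cK$ be spanned by the morphisms which drop some sheet. One morphism out of $x$ factors through another exactly when it drops all the sheets that the other drops, on the same sides, and the factorization is then unique. So this category is a preorder, equivalent to the poset of faces of the $k$--cube, and $\partial\cK$ corresponds to the proper faces.

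The $\Aut(x)$--orbits of simplices of $\cK$ outside $\partial\cK$ are exactly the simplices of $\cC_\Gamma$ whose first object is isomorphic to $x$. The pullback $\hat c$ of $c_{k-1}$ is an invariant cocycle of $(\cK,\partial\cK)$. We claim that it has an invariant relative primitive $b$ of norm at most $C$ which vanishes on diagonal simplices.

Suppose first that $\Aut(x)$ is amenable. Then $x$ is not isomorphic to a constant object, since constant objects have $\Gamma$ among their automorphisms. So no diagonal simplex occurs outside $\partial\cK$. The $k$--cube has no cohomology relative to its boundary in degree $m>k$, and the prism operators of the equivalence have norm at most $C$. Hence $\hat c$ has a relative primitive of norm at most $C$. Average it with an invariant mean.

Otherwise $x$ is constant, by Lemma~\ref{dichotomy}, and the diagonal $\Gamma$ has finite index in $\Aut(x)$. Let $\cK'\subset\cK$ be spanned by the morphisms whose $\Gamma$--components are all equal. By the same lemma, $\cK'$ is $\Aut(x)$--invariant, and outside $\partial\cK$ its simplices correspond exactly to the diagonal ones. The cocycle $\hat c$ vanishes on $\cK'$.

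Order the sheets of $x$. Let $\theta\colon\cK\to\cK'$ replace all $\Gamma$--components of a morphism by the component of the first sheet that it does not drop, if there is one. This functor is $\Gamma$--equivariant and is uniquely isomorphic to the identity. Its prism operator $h$ preserves both $\cK'$ and $\partial\cK$. The cochain $h^*\hat c$ is therefore $\Gamma$--invariant and vanishes on $\cK'\cup\partial\cK$, and its coboundary is $\hat c-\theta^*\hat c=\hat c$. Averaging over the finitely many cosets of $\Gamma$ proves the claim.

These cochains $b$, extended by zero to the other connected simplices, define an additive cochain on $\cC_\Gamma$. Subtracting its coboundary from $c_{k-1}$ gives $c_k$.
\end{proof}

We can now prove the formula announced in the Introduction.

\begin{thm}\label{formula}
In the setting of Theorem~\ref{main}, there are real weights $w(y)$ with $|w(y)|\le C$ such that
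\[2^{n/2}d\,\chi(M)=\sum_yw(y).\]
The sum is over the points $y\in Y$ for which one component of $F^{-1}(y)$ contains $m$ singular points of middle index.
\end{thm}

\begin{proof}
Let $c$ be the cocycle of Proposition~\ref{localize}. By Proposition~\ref{lusztig}, Theorem~\ref{geometric} and \eqref{evaluate},
\[2^{n/2}d\,\chi(M)=\pm\langle c,z_{D_F}\rangle .\]
A simplex of $z_{D_F}$ contributes only if its first object has a block with $m$ sheets. Its first vertex is then a point $y$ with $m$ singular points of middle index over it. These lie in one component of the fiber, since otherwise $\Lambda_y$ would split. Let $\pm w(y)$ be the total contribution of the simplices starting at $y$.

Form $(\cK,\partial\cK)$ for the object $x_y$ as above. Near $y$ the sheets are the coordinate hyperplanes of $\R^m$. So the simplices starting at $y$ form a relative cycle which generates $H_m(\cK,\partial\cK;\Z)\cong\Z$. This generator is also represented by the $2^mm!$ simplices of the barycentric subdivision of the $m$--cube. Since $c$ vanishes on $\partial\cK$, we conclude that $|w(y)|\le2^mm!\,\|c\|$.
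\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the Gauss--Bonnet theorem, $|\chi(M)|=2\vol(M)/\vol(S^n)$. The inequality now follows from Theorem~\ref{formula}.
\end{proof}

\begin{rk}\label{sharp}
The order of growth cannot be improved. By \cite{Mi,Su}, there is a stably parallelizable closed hyperbolic $n$--manifold $M$ with $b_1(M)>0$. For $m\ge3$, it has a fold map $F$ to $S^1\times\R^{m-1}$ which is surjective on $\pi_1$ \cite{An,El}. Pass to the $k$--fold cyclic covers of the source and the target, and embed the target in $\R^m$. The result is a fold map with $kN_m(F)$ points of multiplicity $m$, on a hyperbolic manifold of volume $k\vol(M)$.
\end{rk}

\begin{rk}
The quantity $|d|\vol(M)$ cannot be replaced by the simplicial volume of $X$. Let $\Sigma$ be a closed oriented hyperbolic surface, and let $X'$ be a stably parallelizable closed hyperbolic $(n-2)$--manifold. For $m\ge3$, a fold map $X'\to\R^{m-2}$ gives a fold map $\Sigma\times X'\to\Sigma\times\R^{m-2}\subset\R^m$ with $N_m=0$, although $\Sigma\times X'$ has positive simplicial volume. Its fundamental group has non-amenable centralizers, which is what the proof of Lemma~\ref{dichotomy} needs to exclude.
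\end{rk}

\end{document}
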